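# Magnetic double-wells: Absence of tunneling is generic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that exact vanishing of tunneling in a constant magnetic field does not require a specially designed well. Under a mild separation condition, every well with a unique non-degenerate minimum has an exponentially small perturbation for which the double-well ground state is degenerate. We find the exact exponential size of the largest splitting that such perturbations can produce. For a Baire-generic fixed smooth well, the two lowest eigenvalues cross infinitely often as the coupling grows.

## 1. Introduction

The two lowest eigenvalues of a symmetric double-well Schrödinger operator differ by an exponentially small amount. Its reciprocal measures the time needed to pass from one well to the other. Without a magnetic field this splitting is positive, and its exponential rate is the Agmon distance between the wells [Sim84, HS84].

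A constant magnetic field allows interference. For weak fields, and under analyticity assumptions, Helffer and Sjöstrand [HS87] found degeneracies caused by the flux between two minimal geodesics. For strong fields and radial wells the splitting stays positive [FSW22, HK24, Mor24].

Fefferman, Shapiro and Weinstein [FSW25a] proved that it can vanish in a strong field. They take widely separated radial wells and add exponentially small bumps, called *sophons*, which depend on the coupling. Buck, Fefferman, Gómez-Serrano, Hayat, Shapiro and Weinstein [BFG+26] then constructed one fixed well, a radial core with two cusps, whose splitting vanishes at infinitely many couplings for each large separation. In the opposite direction, [FSW25b] and [FKSW26] bound the splitting from below outside density-zero sets of couplings and of separations, respectively.

Both constructions need a large separation and a radial core, whose ground state is explicit outside the core. Here we remove these requirements, and show that infinitely many crossings are the typical behavior of a smooth well.

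To state the results, fix $b>0$, $a>0$ and $d=(d_1,0)$ with $d_1>a$. Let $B=B_a$ be the open disc of radius $a$ about the origin, and put
$$\mathcal P=P-\tfrac12 b\lambda X^\perp,\qquad P=-i\nabla,\qquad X^\perp=(-X_2,X_1).$$
Let $\mathcal V$ be the set of smooth $v:\mathbb R^2\to(-\infty,0]$ supported in $\overline B$, with its complete $C^\infty$ metric. Let $\mathcal V_*$ consist of those $v$ whose minimum $-\mu^2$ is attained at a single point $x_v$, with positive definite Hessian.

For a real perturbation $W$ supported in $\overline B$, set $U=\lambda^2v+W$. The single-well and double-well Hamiltonians on $L^2(\mathbb R^2)$ are
$$h_W=\mathcal P^2+U(X),\qquad H_W=\mathcal P^2+U(X+d)+U(-X+d).$$
The operator $H_W$ commutes with the inversion $\mathfrak Pf(x)=f(-x)$. Let $E_{\rm even},E_{\rm odd}$ be the bottoms of its spectrum in the two sectors, and let $E_0\le E_1$ be its two lowest eigenvalues. As in [FSW25a], the splitting, signed splitting and hopping coefficient are
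$$\Delta=E_1-E_0,\qquad \mathfrak S=E_{\rm odd}-E_{\rm even},\qquad \rho=\langle \widehat R^{-d}\varphi,(H_W-e)\mathfrak P\widehat R^{-d}\varphi\rangle .$$
Here $(e,\varphi)$ is the normalized ground pair of $h_W$, and $\widehat R^zf(x)=e^{ib\lambda z\wedge x/2}f(x-z)$ is the magnetic translation.

For $v\in\mathcal V_*$ let $m=\sqrt{v+\mu^2}$. Let $\psi(y)$ be the distance from $x_v$ to $y$ in the non-magnetic Agmon metric $m\,|dx|$. The decay of the Landau resolvent is governed by
$$\mathcal J(r)=\int_0^r\sqrt{\mu^2+b^2s^2/4}\;ds .$$
Define
$$\Sigma(y,y')=\psi(y)+\psi(y')+\mathcal J(|2d-y-y'|),$$
$$S=\min_{y,y'\in\overline B}\Sigma(y,y'),\qquad S_1=\min_{y,y'\in\overline B}\big[\psi(y)+\mathcal J(|2d-y-y'|)\big].$$
Our separation condition is
$$S<2S_1. \tag{1.1}$$
It holds for **every** $v\in\mathcal V_*$ if $d_1\ge\sqrt2\,a$. For radial $v\in\mathcal V_*$ it holds **whenever** $d_1>a$. Both facts are proved in Lemma 2.2.

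**Theorem 1.1.** *Let $v\in\mathcal V_*$ have support in $B$ and satisfy (1.1). Fix $k\ge1$ and $\varepsilon>0$. There is $c>0$ such that, for all large $\lambda$, there is a line segment $\mathcal F_\lambda$ of nonpositive functions in $C_c^\infty(B)$ with the following properties.*

1. Smallness: *$\|W\|_{C^k}+|\operatorname{supp}W|\le e^{-c\lambda}$ for all $W\in\mathcal F_\lambda$.*
2. Absence of tunneling and change of parity: *on $\mathcal F_\lambda$, the signed splitting $\mathfrak S$ takes every value in $[-e^{-\lambda(S+\varepsilon)},e^{-\lambda(S+\varepsilon)}]$. So the ground state can be made even or odd. For some $W\in\mathcal F_\lambda$ we have $\Delta=0$, and the ground space is spanned by one even and one odd function.*
3. Vanishing of hopping: *on $\mathcal F_\lambda$, $\rho$ also takes every value in that interval.*
4. The rate is optimal: *$|\mathfrak S|+|\rho|\le e^{-\lambda(S-\varepsilon)}$ for every real $W$ supported in $\overline B$ with $\|W\|_\infty\le1$.*

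*If $v$ is even, $\mathcal F_\lambda$ can be chosen to consist of even functions, so that the two wells are translates of each other.*

In the second theorem $W=0$, so the well does not depend on $\lambda$. Let $\mathcal V_\dagger$ be the set of $v\in\mathcal V_*$ satisfying (1.1).

**Theorem 1.2.** *The set $\mathcal V_\dagger$ is open in $\mathcal V$, and it is dense if $d_1\ge\sqrt2\,a$. It has a dense $G_\delta$ subset on which, for $Q=\mathfrak S$, for $Q=\rho$, and for both signs,*
$$\limsup_{\lambda\to\infty}\frac1\lambda\log\max\{\pm Q(\lambda),0\}=-S(v). \tag{1.2}$$
*For each such $v$, $\Delta(\lambda)$ vanishes along a sequence $\lambda\to\infty$, so does $\rho(\lambda)$, and the ground state changes parity infinitely often. The set of such $v$ is also residual among the even elements of $\mathcal V_\dagger$.*

Theorem 1.1 extends the main theorem of [FSW25a] to non-radial wells, all $b>0$, and the separations above. We assume a non-degenerate minimum, which is the case in which the spectral hypotheses of that paper are verified.

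Theorem 1.2 replaces the example of [BFG+26] by a residual set. When $d_1\ge\sqrt2a$, every well in $\mathcal V$ is a $C^\infty$ limit of wells with infinitely many crossings. Two features of that example are not recovered: the asymptotic spacing of its crossings, and its validity for all large $d_1$ at once (but see Remark 2.8). As in both earlier papers, the zeros of $\Delta$ and of $\rho$ need not coincide.

**The mechanism.** We cannot compute the ground state of a non-radial well, and Agmon's bound $e^{-\lambda\psi}$ ignores the extra decay caused by the field. That extra decay builds up slowly, since $\mathcal J(\ell)=\mu\ell+O(\ell^3)$. A chain of sophons at small spacing $\ell$ therefore keeps restarting the wave, and makes Agmon's bound nearly sharp at the end of the chain.

We run chains to two points near the edge of $B$ and put one further sophon at each. The interaction between these last two sophons dominates $\rho$. Its phase contains an unknown contribution from the ground state, but also the term $b\lambda\,z\wedge z'/2$. No sum of a function of $z$ and a function of $z'$ can cancel that term, so both signs occur.

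Sophons, and the formula for $\rho$ as an interaction of sources, come from [FSW25a]. The action $\mathcal J$ and the dominance of a cross term between two sources appear in [BFG+26]. That scattering by impurities turns Gaussian magnetic decay into exponential decay is an idea of Shklovskii and Efros [SE83]. The role of analyticity in improved magnetic decay was shown in [Erd96, Nak99].

**Consequences and outlook.** For a radial well, $S=2\int_0^a m\,dr+\mathcal J(2d_1-2a)$. As $a\uparrow d_1$ this tends to the zero-field Agmon distance between the wells. Exponentially small perturbations can thus either eliminate tunneling or restore it almost to its non-magnetic rate. By (1.2), for a generic well $\lambda^{-1}\log\Delta$ has no finite limit, so no tunneling formula with a non-vanishing prefactor can hold. We do not treat overlapping wells or more than two wells.

**Organization.** Section 2 gives a roadmap and deduces the theorems from a sequence of propositions. Section 3 proves those propositions. The appendices collect standard facts on the Landau resolvent, Agmon estimates and holomorphic functions.

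**Notation and conventions.**

1. We write $x\wedge y=x_1y_2-x_2y_1$, and $B(x,r)$ for the open disc of radius $r$ about $x$. Inner products are conjugate-linear in the first slot.
2. Constants $c,C$ may depend on $v,a,b,d,k$. Every small parameter is fixed before $\lambda$ is taken large.
3. A bounded complex function $W$ is *admissible* if it is supported in $\overline B$ and $\|W\|_\infty\le2$.
4. $A\lesssim A'$ means $A\le e^{o(\lambda)}A'$ as $\lambda\to\infty$, uniformly in the points and the admissible perturbations involved.

## 2. The proof of Theorems 1.1 and 1.2

### 2.1. Roadmap, Step 1: The single well

Let $v\in\mathcal V_*$. We use the harmonic approximation [Mat95]: the $j$-th eigenvalue of $h_0$ is $-\mu^2\lambda^2+\lambda\epsilon_j+o(\lambda)$, where $\epsilon_0<\epsilon_1\le\cdots$ are the eigenvalues of
$$(P-\tfrac b2X^\perp)^2+\tfrac12\langle X,\operatorname{Hess}v(x_v)X\rangle .$$
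So $h_0$ has a simple normalized ground state $\varphi_0$, separated from the rest of the spectrum by at least $c\lambda$.

By analytic perturbation theory, for admissible $W$ the operator $h_W$ has a simple eigenvalue $e_W=-\mu^2\lambda^2+O(\lambda)$. We normalize its eigenfunction by $\langle\varphi_0,\varphi_W\rangle=1$. Then $\varphi_W$ is holomorphic in $W$, and $\|\varphi_W-\varphi_0\|=O(1/\lambda)$. For real $W$ it is the ground state, again with a gap of at least $c\lambda$.

**Lemma 2.1.** *Let $M>0$ and $\psi_M=\min(\psi,M)$. Then*
$$\|e^{\lambda\psi_M}\varphi_W\|+\|e^{\lambda\psi_M}\mathcal P\varphi_W\|\lesssim1,\qquad |\varphi_W|\lesssim e^{-\lambda\psi_M}.$$
*On bounded sets, $|\varphi_W|+|\nabla\varphi_W|\lesssim e^{-\lambda\psi}$.*

This is Agmon's estimate; see Appendix B.

### 2.2. Roadmap, Step 2: The geometry of the action

Since $v\le0$, the function $\psi$ is $\mu$-Lipschitz. Put $c_1=\mathcal J'(2d_1-2a)-\mu$. This is positive because $b>0$.

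**Lemma 2.2.**

*(a) For $p,p'\in\overline B$ we have $\Sigma(p,p')\ge S+c_1(a-|p|)+c_1(a-|p'|)$.*

*(b) If $(y,y')$ minimizes $\Sigma$, then $y,y'\in\partial B$, and both have positive first coordinate.*

*(c) Condition (1.1) holds if $d_1\ge\sqrt2a$, or if $v$ is radial.*

*Proof.* (a) Move $p$ in the direction $n=(2d-p-p')/|2d-p-p'|$ until it is about to leave $\overline B$. It travels a distance $t\ge a-|p|$. The term $\psi$ grows by at most $\mu t$, while $\mathcal J$ drops by at least $(\mu+c_1)t$. Then do the same with $p'$.

(b) By (a), $|y|=|y'|=a$. If $n\cdot y\le0$, then $y+tn$ is within $O(t^2)$ of $\overline B$, and we could lower $\Sigma$ by $c_1t-O(t^2)$. So $n\cdot y>0$, which gives $2d\cdot y>|y|^2+y\cdot y'\ge0$. The same applies to $y'$.

(c) Suppose $d_1\ge\sqrt2a$. Then $(d-y)\cdot(d-y')\ge0$ for $y,y'\in\overline B$. Equivalently, $|y-y'|\le r:=|2d-y-y'|$. Hence $\psi(y')\le\psi(y)+\mu r<\psi(y)+\mathcal J(r)$. At a pair realizing $S_1$ this gives (1.1).

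If $v$ is radial, let $\psi(a)$ be the value of $\psi$ on $\partial B$. Moving $y$ as in (a) gives $S_1\ge\psi(a)+\mathcal J(2d_1-2a)$. On the other hand, $S\le2\psi(a)+\mathcal J(2d_1-2a)$. ∎

### 2.3. Roadmap, Step 3: The hopping coefficient controls the splitting

**Proposition 2.3.** *Let $W$ be real and admissible, and let $f=U\varphi_W$. Then $\rho$ is real, and*
$$-\|\varphi_W\|^2\rho=\iint\overline{f(x)}\;e^{ib\lambda\left(d\wedge(x-y)+\frac12x\wedge y\right)}K(2d-x-y)\,f(y)\,dx\,dy. \tag{2.1}$$
*Here $K>0$, and $K(2d-x-y)=e^{-\lambda\mathcal J(|2d-x-y|)+o(\lambda)}$ uniformly for $x,y\in\overline B$. In particular, $|\rho|\lesssim e^{-\lambda S}$.*

*If (1.1) holds, then for large $\lambda$ the numbers $E_{\rm even},E_{\rm odd}$ are the two lowest eigenvalues of $H_W$, and each is simple in its sector. Moreover, for some $c_0>0$ independent of $W$,*
$$\mathfrak S=-2\rho+O(e^{-\lambda(S+c_0)}). \tag{2.2}$$

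### 2.4. Roadmap, Step 4: One sophon carries the wave one step

From here through Step 6, we assume $\operatorname{supp}v\subset B_{a_0}$ with $a_0<a$. Fix $0\le\beta\in C_c^\infty(B_1)$ with $\int\beta=1$. For $\gamma>0$, the *sophon* at $y$ is
$$w_{y,\gamma}(x)=-e^{-\gamma\lambda}\,\delta^{-2}\beta\Big(\frac{x-y}\delta\Big),\qquad \delta=e^{-\gamma\lambda/(2k+4)}.$$
It satisfies
$$\|w_{y,\gamma}\|_{C^k}\le Ce^{-\gamma\lambda/2},\qquad|\operatorname{supp}w_{y,\gamma}|\le\pi\delta^2. \tag{2.3}$$

**Proposition 2.4.** *Given $r>0$, there are $C,\ell_0>0$ such that the following holds for all $\ell\le\ell_0$, $\gamma\le\ell^2$, $\Lambda>0$ and large $\lambda$. Let $W\in C_c^\infty(B)$ be real with $\|W\|_{C^1}\le\frac12$. Suppose*
$$B(y,2\ell^2)\subset B,\qquad|y-x_v|\ge r,\qquad|z-y|\le2\ell,\qquad|\varphi_W(y)|\ge e^{-\Lambda\lambda}.$$
*Then there are $y^*\in B(y,\ell^2)$, $W'\in\{W,\,W+w_{y^*,\gamma}\}$ and $z'\in B(z,C\ell^{3/2})$ such that*
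$$|\varphi_{W'}(z')|\ge|\varphi_W(y)|\,e^{-\lambda\left(m(y)|z-y|+C\ell^2\right)}.$$

### 2.5. Roadmap, Step 5: Chains of sophons saturate Agmon's bound

**Proposition 2.5.** *Let $p\ne x_v$ and $\theta>0$. Put $a'=\max(|p|,a_0)$ and suppose $a'+\theta<a$. There is $N$ such that, for all small $\gamma$ and large $\lambda$, some sum $W$ of at most $N$ sophons $w_{\cdot,\gamma}$, supported in $B_{a'+\theta}$, satisfies*
$$|\varphi_W(p')|\ge e^{-\lambda(\psi(p)+\theta)}\quad\text{for some }p'\in B(p,\theta).$$

We need such a bound near two points at once, on sets of fixed measure, and well outside the chains. Fix a minimizer $(y,y')$ of $\Sigma$; it may happen that $y=y'$.

**Proposition 2.6.** *There are $c_2,C_2>0$ with the following property. Let $\eta>0$ be small and put $\nu=\eta^{5/4}$. There are $\gamma,N$ such that for all large $\lambda$ we can find:*

- *a combination $W$ of at most $N$ sophons $w_{\cdot,\gamma}$, with coefficients in $[0,1]$, supported in $B_{a-c_2\eta}$;*
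- *sets $\mathcal E\subset B(y,10\nu)$ and $\mathcal E'\subset B(y',10\nu)$, contained in $B_{a-\nu}$, each of measure at least $\nu^2$, and at distance at least $\nu$ from each other,*

*such that $|\varphi_W|\ge e^{-\lambda(\psi+C_2\nu)}$ on $\mathcal E\cup\mathcal E'$.*

### 2.6. Roadmap, Step 6: Two more sophons set the sign

**Proposition 2.7.** *For every $\varepsilon>0$ there is $c>0$ such that, for all large $\lambda$, there are nonpositive $W_\pm\in C_c^\infty(B)$ with*
$$\|W_\pm\|_{C^k}+|\operatorname{supp}W_\pm|\le e^{-c\lambda},\qquad\pm\rho(W_\pm)\ge e^{-\lambda(S+\varepsilon)}.$$
*If $v$ is even, $W_\pm$ can be taken even.*

This proposition does not use (1.1). So $\rho$ can be made to vanish for every $d_1>a$.

*Proof of Theorem 1.1.* We may assume $\varepsilon<c_0$. Let $\mathcal F_\lambda$ be the segment from $W_+$ to $W_-$. Item 1 holds after decreasing $c$. By (2.2), $\mp\mathfrak S(W_\pm)\ge e^{-\lambda(S+\varepsilon)}$. Both $\mathfrak S$ and $\rho$ are continuous on $\mathcal F_\lambda$, so the intermediate value theorem and Proposition 2.3 give items 2 and 3. Item 4 follows from Proposition 2.3. ∎

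### 2.7. Roadmap, Step 7: Generic fixed wells

*Proof of Theorem 1.2.* The set $\mathcal V_*$ is open in the $C^2$ topology. On it, $\mu$ and $x_v$ are continuous. So is $\psi|_{\overline B}$: outside any small disc about $x_v$, the ratio of the Agmon densities of nearby wells tends to $1$ uniformly, and crossing that disc costs little. Hence $S$ and $S_1$ are $C^2$-continuous, and $\mathcal V_\dagger$ is open.

Every $v\in\mathcal V$ vanishes to infinite order on $\partial B$. Cutting off therefore shows that wells supported in $B$ are dense. Subtracting a small bump with a unique non-degenerate maximum at a minimum point of $v$ shows that $\mathcal V_*$ is dense. By Lemma 2.2(c), $\mathcal V_\dagger$ is dense when $d_1\ge\sqrt2a$.

For $Q\in\{\mathfrak S,\rho\}$ and $n\ge1$, let $\mathcal O_n^{Q,\pm}$ be the set of $v\in\mathcal V_\dagger$ for which, at some $\lambda>n$, the operator $h_0$ has a simple isolated ground state and
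$$\pm Q>e^{-\lambda(S(v)+1/n)}.$$
This set is open, by perturbation theory at that value of $\lambda$.

It is also dense. Let $v\in\mathcal V_\dagger$ be supported in $B$, and let $k\ge2$. Theorem 1.1 gives $W_\lambda$ with $\pm Q\ge e^{-\lambda(S(v)+1/(2n))}$. The wells $v_\lambda=v+\lambda^{-2}W_\lambda$ lie in $\mathcal V$ and tend to $v$ in $C^k$. So $S(v_\lambda)\to S(v)$, and $v_\lambda\in\mathcal O_n^{Q,\pm}$ for large $\lambda$.

By Baire's theorem, the intersection of all the sets $\mathcal O_n^{Q,\pm}$ is dense in $\mathcal V_\dagger$. On it the $\limsup$ in (1.2) is at least $-S(v)$. Proposition 2.3 gives the reverse inequality.

Finally, a dilation turns $\mathcal P^2+\lambda^2V$ into $\lambda\big[(P-\frac b2X^\perp)^2+\lambda V(X/\sqrt\lambda)\big]$. Thus $\mathfrak S$ and $\rho$ are continuous in $\lambda$ for large $\lambda$. Each takes both signs at arbitrarily large $\lambda$, so each has arbitrarily large zeros, and $\Delta=|\mathfrak S|$. For even wells, use even cutoffs and even $W_\lambda$. ∎

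**Remark 2.8.** The conditions defining $\mathcal O_n^{Q,\pm}$ are also open in $(b,d_1)$. Intersect over a countable dense set of these parameters. It follows that a generic $v\in\mathcal V$ satisfies (1.2) for a dense $G_\delta$ set of $(b,d_1)\in(0,\infty)\times[\sqrt2a,\infty)$.

## 3. Implementation of the roadmap of Section 2

### 3.1. A lower bound across a strip

The next lemma is an energy form of a Carleman estimate, in the tradition of [AN67, Dat14]. What matters here is that the rate $\sigma$ in its hypothesis reappears, to first order, in its conclusion.

Choose positively oriented Cartesian coordinates $(s,t)$, and a gauge in which $\mathcal P^2=-\partial_s^2+(D_t-b\lambda s)^2$, where $D_t=-i\partial_t$. For a real potential $q$, put $A(s)=(D_t-b\lambda s)^2+q(s,\cdot)$. For a function $u$ and a number $\kappa$, define
$$F_\kappa(s)=\|\partial_su+\kappa u\|^2+\kappa^2\|u\|^2-\langle u,A(s)u\rangle,$$
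with norms and inner products in $L^2(dt)$.

**Lemma 3.1.** *Let $q$ be smooth with $|q|+|\nabla q|\le C_0\lambda^2$, and let $0<\sigma_0\le\sigma\le C_0$. Let $u$ be a Schwartz function with $(\mathcal P^2+q)u=0$ for $s\ge s_0$, and suppose $F_{\lambda\sigma}(s_0)>0$. Then for $0<\ell\le1$,*
$$\|u\|^2_{L^2(s>s_0+\ell)}\gtrsim F_{\lambda\sigma}(s_0)\,e^{-2\lambda(\sigma\ell+C\ell^2)},$$
*where $C$ depends only on $b,C_0,\sigma_0$.*

*Proof.* We have
$$A'=-2b\lambda(D_t-b\lambda s)+\partial_sq\le A+C_1\lambda^2,\qquad C_1=b^2+2C_0.$$
Let $L=1+C_1/\sigma_0^2$ and $\kappa(s)=\lambda\sigma e^{L(s-s_0)}$. Write $F=F_{\kappa(s)}(s)$ and $p=\partial_su+\kappa u$. Differentiating and using $\partial_s^2u=Au$ gives
$$F'+2\kappa F=4\kappa\|p\|^2+2\kappa'\operatorname{Re}\langle u,p\rangle+2\kappa\kappa'\|u\|^2-\langle u,A'u\rangle .$$
Subtract $F$, and use $2\kappa'\|u\|\|p\|\le\kappa\|p\|^2+L^2\kappa\|u\|^2$. For large $\lambda$ we obtain
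$$F'+(2\kappa-1)F\ge(3\kappa-1)\|p\|^2+\big((2L-1)\kappa^2-C_1\lambda^2-L^2\kappa\big)\|u\|^2\ge0 .$$
Hence $F(s)\ge F(s_0)\exp(-2\int_{s_0}^s\kappa)$.

On the other hand,
$$F\le2\|\partial_su\|^2+C\lambda^2\|u\|^2. \tag{3.1}$$
Integrate over $s-s_0-\ell\in[1/\lambda,2/\lambda]$. By Caccioppoli's inequality, the integral of the right side is at most $C\lambda^2\|u\|^2_{L^2(s>s_0+\ell)}$. ∎

We apply the lemma to smooth $L^2$ functions that solve the Landau equation at a negative energy outside a compact set. These are Schwartz functions, by (A.1).

**Lemma 3.2.** *For small $r>0$ and large $\lambda$ there is a point $y_0$ with $r\le|y_0-x_v|\le C\sqrt r$ and $|\varphi_0(y_0)|\gtrsim e^{-3\lambda r}$.*

*Proof.* Center the coordinates at $x_v$, and take $u=\varphi_0$ and $q=\lambda^2v-e_0$. The eigenvalue equation gives $\int\langle u,Au\rangle\,ds=-\int\|\partial_su\|^2ds$. So $\int F_\lambda\,ds\ge2\lambda^2$.

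By (3.1) and Lemma 2.1, the region $|s|\ge r$ contributes at most $o(1)$ to this integral. Hence $F_\lambda(s_0)\ge1$ for some $|s_0|<r$. Lemma 3.1, with $\sigma=1$, gives $\|\varphi_0\|_{L^2(s>r)}\gtrsim e^{-3\lambda r}$.

The $L^2$ norm of $\varphi_0$ on $\{\psi>4r\}$ is $\lesssim e^{-4\lambda r}$. So we can find $y_0$ in $\{s>r,\ \psi\le4r\}$. Since the minimum is non-degenerate, $\psi(y_0)\le4r$ implies $|y_0-x_v|\le C\sqrt r$. ∎

### 3.2. Proof of Proposition 2.4

Here constants may depend on $r$. Write $m=m(y)$, and note that $m\ge c$ and $\psi(y)\ge c$. If $|z-y|\le2\ell^2$, take $W'=W$ and $z'=y$. So assume $|z-y|>2\ell^2$.

**The position of the sophon.** Let $M=(\Lambda+1)\ell^{-2}$, and let $y^*$ maximize $|\varphi_W(x)|e^{-M\lambda|x-y|}$. Put $\alpha=\varphi_W(y^*)$. Then $|\alpha|\ge|\varphi_W(y)|$. Since $|\varphi_W|\lesssim1$, we have $|y^*-y|<\ell^2$.

By maximality, $|\varphi_W|\le e^M|\alpha|$ on $B(y^*,1/\lambda)$. By (B.1), $\varphi_W=\alpha(1+o(1))$ on the support of $w=w_{y^*,\gamma}$.

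Put $W_1=W+w$, and define
$$g=\frac{\varphi_{W_1}-\varphi_W}{\alpha e^{-\gamma\lambda}},\qquad f=\frac{-w\varphi_W}{\alpha e^{-\gamma\lambda}}=(1+o(1))\,\delta^{-2}\beta\Big(\frac{\cdot-y^*}\delta\Big).$$
Then $\langle\varphi_0,g\rangle=0$, and for a constant $\vartheta$,
$$(h_{W_1}-e_{W_1})g=f+\vartheta\varphi_W. \tag{3.2}$$
Pairing (3.2) with $\varphi_{W_1}$ shows that $|\vartheta|\lesssim e^{-\lambda\psi(y^*)}$.

**A local solution.** Use a cutoff at scale $\ell$ to construct a smooth $\tilde v$ that equals $v$ on $B(y^*,5\ell)$ and $v(y)$ outside $B(y^*,6\ell)$. We may arrange that $|\tilde v-v(y)|\le C\ell$ and $|\nabla\tilde v|\le C$. Let
$$q=\lambda^2\tilde v+W_1-e_{W_1},\qquad u=(\mathcal P^2+q)^{-1}f.$$
Since $q\ge\lambda^2(m-C\ell)^2$, the diamagnetic inequality gives $|u|\le(-\Delta+\lambda^2(m-C\ell)^2)^{-1}|f|$. Therefore $\|u\|\le C$, and
$$|u(x)|\le Ce^{-\lambda(m-C\ell)|x-y^*|}\qquad\text{for }|x-y^*|\ge1/\lambda. \tag{3.3}$$

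**Its size near $z$.** Take coordinates $(s,t)$ in which $y^*=(0,0)$ and $z=(\ell_*,0)$. Thus $\ell^2\le\ell_*\le|z-y|+\ell^2$. The change of gauge may be chosen to multiply $f$ by $1+O(\lambda\delta)$, so it preserves the form of $f$.

In the variables $Y=\lambda(s,t)$, the equation for $u$ reads
$$\mathcal Lu=\tilde f,\qquad\mathcal L=-\partial_1^2+(D_2-bY_1/\lambda)^2+\lambda^{-2}q .$$
Here $\lambda^{-2}q=m_*^2+O((1+|Y|)/\lambda)$, with $m_*=m(y^*)$. The source $\tilde f$ is supported in $|Y|\le\lambda\delta$, is bounded by $C(\lambda\delta)^{-2}$, and has integral $1+o(1)$.

Let $u_\infty=(-\Delta+m_*^2)^{-1}\tilde f$. The functions $(1+|Y|)^2u_\infty$ and $|Y|\nabla u_\infty$ are bounded in $L^2$, uniformly in $\lambda$. Hence $\|\mathcal L(u-u_\infty)\|=O(1/\lambda)$. Since $\lambda^{-2}q\ge c$, it follows that $u-u_\infty\to0$ in the form norm of $\mathcal L$.

On $\{Y_1>1\}$, $u_\infty$ differs by $o(1)$ in $H^1$ from the fundamental solution of $-\Delta+m_*^2$. The Fourier transform of that solution in $Y_2$ is $e^{-\omega Y_1}/(2\omega)$, where $\omega=(\xi^2+m_*^2)^{1/2}$. Put $\sigma=m_*+\ell$. For the fundamental solution and the limiting operator, the rescaled energy is
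$$F_\sigma(Y_1)=\frac1{2\pi}\int2\sigma(\sigma-\omega)\frac{e^{-2\omega Y_1}}{4\omega^2}\,d\xi .$$
This is positive once $Y_1\ge R$, for some $R=R(\ell)$, because frequencies with $\omega$ near $m_*$ then dominate.

The integral of the energy over $R\le Y_1\le R+1$ is continuous under the convergence just described. Returning to the original variables, we find $s_0\in[R/\lambda,(R+1)/\lambda]$ with $F_{\lambda\sigma}(s_0)\gtrsim1$. Lemma 3.1 now gives
$$\|u\|_{L^2(s>\ell_*)}\gtrsim e^{-\lambda(m\ell_*+C\ell^2)}. \tag{3.4}$$
If $C'$ is large, then by (3.3) the region $|x-y^*|\ge\ell_*+C'\ell^2$ contributes negligibly to (3.4). So (3.4) also holds for the $L^2$ norm over
$$Z=\{s>\ell_*,\ |x-y^*|<\ell_*+C'\ell^2\}\subset B(z,C\ell^{3/2}).$$

**Comparison of $g$ and $u$.** Let $\chi$ be a cutoff equal to $1$ on $B(y^*,4\ell)$ and supported in $B(y^*,5\ell)$. By (3.2),
$$(h_{W_1}-e_{W_1})(g-\chi u)=\vartheta\varphi_W-[\mathcal P^2,\chi]u,\qquad\langle\varphi_0,g-\chi u\rangle=-\langle\varphi_0,\chi u\rangle .$$
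For small $\ell$, both right sides have size $\lesssim e^{-3\lambda m\ell}$. This follows from (3.3), (B.1) and Lemma 2.1, because $\psi\ge c$ on $B(y^*,5\ell)$. The spectral gap, together with $\|\varphi_{W_1}-\varphi_0\|=o(1)$, gives $\|g-\chi u\|\lesssim e^{-3\lambda m\ell}$.

This is negligible against (3.4), since $\ell_*\le2\ell+\ell^2$. Thus $|g(z')|\gtrsim e^{-\lambda(m\ell_*+C\ell^2)}$ for some $z'\in Z$. One of $|\varphi_W(z')|$ and $|\varphi_{W_1}(z')|$ is at least $\frac12|\alpha|e^{-\gamma\lambda}|g(z')|$. Since $\gamma\le\ell^2$, the proposition follows. ∎

### 3.3. Proof of Proposition 2.5

Projecting a path onto $\overline{B_{a'}}$ does not increase its Agmon length, because $m=\mu$ outside $B_{a_0}$. So there is a polygonal path in $\overline{B_{a'}}$ from $x_v$ to $p$ of Agmon length at most $\psi(p)+\theta/4$.

Take $r$ small and $y_0$ as in Lemma 3.2. Go radially from $y_0$ to the circle $|x-x_v|=C\sqrt r$. Follow that circle to the last point where the polygonal path meets it, and then follow the path to $p$. The new path avoids $B(x_v,r)$, and its Euclidean length is bounded independently of $\lambda$. For small $r$, its Agmon length plus $3r$ is at most $\psi(p)+\theta/2$.

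Mark points $p_0=y_0,\dots,p_n=p$ along it, at arclength spacing at most $\ell$, with $n=O(1/\ell)$. Start from $W=0$ and apply Proposition 2.4 repeatedly, with $r/2$ in place of $r$ and with $\Lambda=\psi(p)+\theta$. At step $j$ we start from a point $y_j\in B(p_j,C\ell^{3/2})$ and aim at $p_{j+1}$. The position errors therefore do not accumulate.

The loss in the exponent at step $j$ is $m(y_j)|p_{j+1}-y_j|+C\ell^2$. This exceeds the Agmon length of the corresponding arc by at most $O(\ell^{3/2})$. The total exponent is thus at most $\psi(p)+\theta/2+O(\ell^{1/2})$, which is less than $\psi(p)+\theta$ for small $\ell$. This also verifies, at each step, the hypothesis involving $\Lambda$. For small $\ell$, all the sophons lie in $B_{a'+\theta}$, and $y_n\in B(p,\theta)$. ∎

### 3.4. Proof of Proposition 2.6

In this proof and the next, constants $C$ do not depend on $\eta$.

**Reaching the edge.** Since $m=\mu$ outside $B_{a_0}$, there is $x\in\partial B_{a_0}$ with $\psi(y)=\psi(x)+\mu|y-x|$. Let $p$ be the point of the segment $[x,y]$ at distance $\eta$ from $y$. Then
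$$\psi(p)\le\psi(y)-\mu\eta,\qquad|p|\le a-2c_2\eta,\qquad c_2=\frac{a-a_0}{4a}.$$

Apply Proposition 2.5 at $p$ with $\theta=\eta^2$. Then apply Proposition 2.4 once more, with $\ell=\eta$, aiming at $(1-3\nu/a)y$. This last step takes place at a distance from $x_v$ bounded below independently of $\eta$, so its constant is independent of $\eta$. Note that $\eta^{3/2}\ll\nu\ll\eta$.

We obtain a sum $W_1$ of sophons, supported in $B_{a-c_2\eta}$, and a point $z_1$ within $\nu$ of $(1-3\nu/a)y$, such that
$$|\varphi_{W_1}(z_1)|\ge e^{-\lambda(\psi(z_1)+C\nu)}.$$
In the same way, and with the same $\gamma$, we obtain $W_2$ and a point $z_2$ within $\nu$ of $(1-8\nu/a)y'$.

**One potential for both points.** Let $W(\tau)=(1-\tau)W_1+\tau W_2$. For $j=1,2$, the function
$$\tau\mapsto e^{\lambda(\psi(z_j)-\nu)}\varphi_{W(\tau)}(z_j)$$
is holomorphic on $|\tau|<5$, and is bounded by $1$ by Lemma 2.1. The first function has modulus at least $e^{-C\nu\lambda}$ at $\tau=0$, and the second at $\tau=1$.

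Apply Lemma C.1 about each of these points and add the two inequalities. We get a single $\tau\in[0,1]$ at which both moduli are at least $e^{-C\nu\lambda}$. Put $W=W(\tau)$.

**From points to sets.** The points $z_j$ are at distance at least $c_2\eta/2$ from $\operatorname{supp}U$. We have $\varphi_W=-(\mathcal P^2-e_W)^{-1}U\varphi_W$. By Appendix A, for each real unit vector $n$, this formula extends $\zeta\mapsto\varphi_W(z_j+\zeta n)$ holomorphically to $|\zeta|<4\nu$.

For $x\in\operatorname{supp}U$, the vector $\xi=z_j+\zeta n-x$ satisfies $\operatorname{Re}(\xi\cdot\xi)\ge(|z_j-x|-8\nu)^2$. The magnetic phase factor has modulus at most $e^{C\nu\lambda}$. Also $\mathcal J(r)\ge\mu r$, and $\psi(x)+\mu|z_j-x|\ge\psi(z_j)$. Therefore
$$|\varphi_W(z_j+\zeta n)|\le e^{-\lambda(\psi(z_j)-C\nu)}.$$

Apply Lemma C.1 on each diameter of $B(z_j,\nu)$, and integrate in polar coordinates. The nonnegative function $-\log|\varphi_W|-\lambda(\psi(z_j)-C\nu)$ then has mean at most $C'\nu\lambda$ on this disc. By Chebyshev's inequality it is at most $2C'\nu\lambda$ on half of the disc. Call the two resulting sets $\mathcal E$ and $\mathcal E'$.

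Their points lie at distances from $\partial B$ in $(\nu,5\nu)$ and $(6\nu,10\nu)$, respectively. This gives the required separations. ∎

### 3.5. Proof of Proposition 2.7

Take $W,\mathcal E,\mathcal E'$ from Proposition 2.6.

**The phase.** For $(z,z')\in\mathcal E\times\mathcal E'$, let
$$\Theta(z,z')=\arg\varphi_W(z')-\arg\varphi_W(z)+b\lambda\big(d\wedge(z-z')+\tfrac12z\wedge z'\big).$$
For $j=1,2$, the function $e^{ij\Theta}$ is the product of $e^{ijb\lambda z\wedge z'/2}$, a unimodular function of $z$, and a unimodular function of $z'$. Plancherel's theorem gives
$$\Big|\iint_{\mathcal E\times\mathcal E'}e^{ij\Theta}\Big|\le\frac{4\pi}{b\lambda}|\mathcal E|^{1/2}|\mathcal E'|^{1/2}.$$
So the mean of $\cos\Theta$ tends to $0$, and the mean of $\cos^2\Theta$ tends to $\frac12$. The mean of $(\frac14\pm\cos\Theta)(1\mp\cos\Theta)$ therefore tends to $-\frac14$.

Hence there is a pair $(z,z')$ with $\cos\Theta<-\frac14$, and another with $\cos\Theta>\frac14$. Fix either one.

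**The weights.** Put
$$\Omega(p,p')=|\varphi_W(p)|\,|\varphi_W(p')|\,e^{-\lambda\mathcal J(|2d-p-p'|)},$$
and write $\Omega_0=\Omega(z,z')$, $\Omega_1=\Omega(z,z)$, $\Omega_2=\Omega(z',z')$. By Proposition 2.6 and Lemma 2.1,
$$\Omega_0\ge e^{-\lambda(S+C\nu)},\qquad\Omega_1,\Omega_2\lesssim e^{-\lambda S}.$$
The function $x\mapsto\mathcal J(|x|)$ is uniformly convex on $\overline{B(2d,2a)}$, and $|z-z'|\ge\nu$. So
$$\Omega_0^2\ge e^{4\varkappa\lambda}\Omega_1\Omega_2$$
for some $\varkappa\in(0,\nu]$ independent of $\lambda$.

By symmetry, assume $\Omega_1\ge\Omega_2$. Set $t=\min(1,e^{-\varkappa\lambda}\Omega_0/\Omega_1)$. Considering the cases $t=1$ and $t<1$ separately, we find
$$t\ge e^{-C\nu\lambda},\qquad t^2\Omega_1\le e^{-\varkappa\lambda}\,t\Omega_0,\qquad\Omega_2\le e^{-\varkappa\lambda}\,t\Omega_0. \tag{3.5}$$

**The last two sophons.** Let
$$T=t\,w_{z,\gamma'}+w_{z',\gamma'},\qquad\gamma'=(2k+4)(C_2+1)\nu .$$
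These sophons have radius $e^{-(C_2+1)\nu\lambda}$, and $\|T\|_\infty\le Ce^{-\gamma'\lambda/2}$. Apply the Schwarz lemma to $\zeta\mapsto\varphi_{W+\zeta T}$ on $|\zeta|\le1/\|T\|_\infty$. With Lemma 2.1, this gives
$$|\varphi_{W+T}-\varphi_W|\lesssim\|T\|_\infty e^{-\lambda\psi}\quad\text{on }B.$$
Combine this with the gradient bound in Lemma 2.1 and the lower bound in Proposition 2.6. We get $\varphi_{W+T}=\varphi_W(z)(1+o(1))$ on the sophon at $z$, and likewise at $z'$.

Now insert $f=(\lambda^2v+W+T)\varphi_{W+T}$ into (2.1). There are three kinds of terms.

- Terms involving $\lambda^2v+W$ have one variable in $B_{a-c_2\eta}$. By Lemma 2.2(a), they are $\lesssim e^{-\lambda(S+c_1c_2\eta)}$.
- The two diagonal terms from $T$ are $\lesssim e^{-2\gamma'\lambda}(t^2\Omega_1+\Omega_2)$.
- The two cross terms from $T$ are complex conjugates. Since $K>0$ and the phase varies by $o(1)$ on the supports, their sum is $e^{o(\lambda)}e^{-2\gamma'\lambda}\,t\,\Omega_0\,(\cos\Theta+o(1))$, with a positive prefactor.

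By (3.5), the cross terms dominate the diagonal terms, and their sum has modulus at least $e^{-\lambda(S+C\nu)}$. Choose $\eta$ so small that $C\nu<\min(c_1c_2\eta,\varepsilon)$. Then they dominate the first kind of term as well.

Thus $\rho(W+T)$ has the sign of $-\cos\Theta$, and modulus at least $e^{-\lambda(S+\varepsilon)}$. The two choices of $(z,z')$ give $W_\pm$. Their smallness follows from (2.3).

**Even wells.** If $v$ is even, then $x_v=0$, and $\varphi_W$ has a fixed parity $\varsigma=\pm1$ for all even admissible $W$. Replace every sophon $w_{p,\gamma}$ by $w_{p,\gamma}+w_{-p,\gamma}$.

In (3.2) the source becomes $f+\varsigma\mathfrak Pf$. We compare $g$ with $\chi u+\varsigma\mathfrak P(\chi u)$, whose second term vanishes on $Z$. So Propositions 2.4–2.6 hold with even potentials.

In (2.1) there are now extra sources near $-y$ and $-y'$. By Lemma 2.2(b), neither point belongs to a minimizing pair. By compactness, $\Sigma\ge S+c$ whenever one argument is near one of them, with $c$ independent of $\eta$. The extra terms are therefore negligible for small $\eta$. ∎

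### 3.6. Proof of Proposition 2.3

Conjugation by $\widehat R^d$ turns $\mathfrak P$ into the unitary involution
$$\mathcal Iu(x)=e^{ib\lambda d\wedge x}u(2d-x),$$
which commutes with $\mathcal P^2$. It turns $H_W$ into $H=h_W+\mathcal IU\mathcal I$. Write $e=e_W$ and $\varphi=\varphi_W/\|\varphi_W\|$. Then
$$\rho=\langle\varphi,(H-e)\mathcal I\varphi\rangle=\langle U\varphi,\mathcal I\varphi\rangle=-\langle U\varphi,(\mathcal P^2-e)^{-1}\mathcal IU\varphi\rangle .$$
The first expression is real, since $\mathcal I$ commutes with $H$. The last is (2.1), by (A.1). Lemma 2.1 and (A.2) then give $|\rho|\lesssim e^{-\lambda S}$.

Next we establish a gap in each sector. Choose a smooth partition $\chi_1^2+\chi_2^2=1$, depending only on $x_1$, with $\chi_2(x)=\chi_1(2d-x)$ and $\chi_1=1$ for $x_1\le a$. If $\mathcal Iu=\pm u$, the IMS formula gives
$$\langle u,Hu\rangle\ge2\langle\chi_1u,h_W\chi_1u\rangle-C\|u\|^2 .$$
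When also $u\perp\chi_1\varphi$, the right side is at least $(e+c\lambda)\|u\|^2$. So the spectrum of each sector below $e+c\lambda$ consists of at most one simple eigenvalue.

The formula $\varphi=-(\mathcal P^2-e)^{-1}U\varphi$ gives $|\varphi|\lesssim e^{-\lambda S_1}$ on $\overline{B(2d,a)}$. Hence
$$\|(H-e)\varphi\|\lesssim e^{-\lambda S_1},\qquad|\langle\varphi,(H-e)\varphi\rangle|\lesssim e^{-2\lambda S_1}.$$
By Lemma 2.1, $\langle\varphi,\mathcal I\varphi\rangle=O(e^{-c\lambda})$. Let $u_\pm$ be the normalizations of $\varphi\pm\mathcal I\varphi$. Using (1.1), we obtain, for some $c_0>0$,
$$\bar e_\pm:=\langle u_\pm,Hu_\pm\rangle=e\pm\rho+O(e^{-\lambda(S+c_0)}),\qquad\|(H-\bar e_\pm)u_\pm\|^2=O(e^{-\lambda(S+c_0)}).$$
So each sector does have an eigenvalue below $e+c\lambda$. By Temple's inequality, it lies between
$$\bar e_\pm-\frac{\|(H-\bar e_\pm)u_\pm\|^2}{e+c\lambda-\bar e_\pm}\qquad\text{and}\qquad\bar e_\pm .$$
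Subtracting the even eigenvalue from the odd one gives (2.2). ∎

## Appendix A. The Landau resolvent

For $E<0$, the Laplace transform of Mehler's kernel gives
$$(\mathcal P^2-E)^{-1}(x,y)=e^{-ib\lambda x\wedge y/2}K(x-y),$$
$$K(x)=\frac b{4\pi}\int_0^\infty\exp\Big(\frac{Et}\lambda-\frac{b\lambda}4\coth(bt)\,x\cdot x\Big)\frac{dt}{\sinh bt}. \tag{A.1}$$
The minimum over $t$ of $\mu^2t+\frac b4r^2\coth(bt)$ is attained where $\sinh bt=br/(2\mu)$, and it equals $\mathcal J(r)$. For $E=-\mu^2\lambda^2+O(\lambda)$, Laplace's method therefore gives
$$K(x)=e^{-\lambda\mathcal J(|x|)+o(\lambda)}, \tag{A.2}$$
uniformly on compact subsets of $\mathbb R^2\setminus\{0\}$.

The integral (A.1) is holomorphic on $\{\xi\in\mathbb C^2:\operatorname{Re}(\xi\cdot\xi)>0\}$. There, $|K(\xi)|\le K(x)$ for real $x$ with $0<|x|^2\le\operatorname{Re}(\xi\cdot\xi)$.

## Appendix B. Decay of the ground state

Suppose $(\mathcal P^2+q)u=0$ on $B(x,1/\lambda)$, with $|q|\le C\lambda^2$. Translate magnetically to the origin and rescale by $\lambda$. Interior elliptic estimates then give
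$$\sup_{B(x,1/(2\lambda))}\big(|u|+\lambda^{-1}|\mathcal Pu|\big)\le C\lambda\|u\|_{L^2(B(x,1/\lambda))}. \tag{B.1}$$
On bounded sets we also have $|\nabla u|\le|\mathcal Pu|+C\lambda|u|$.

*Proof of Lemma 2.1.* Fix $\theta\in(0,1)$, and let $\Phi=(1-\theta)\lambda\psi_M$. Agmon's identity reads
$$\|\mathcal P(e^\Phi\varphi_W)\|^2+\int\big(\operatorname{Re}(U-e_W)-|\nabla\Phi|^2\big)e^{2\Phi}|\varphi_W|^2=0 .$$
The bracket is at least $\theta\lambda^2m^2-C\lambda$. This exceeds $1$ outside a disc of radius $O(\lambda^{-1/2})$ about $x_v$, and $\Phi$ is bounded on that disc. Hence $\|e^\Phi\varphi_W\|$ and $\|e^\Phi\mathcal P\varphi_W\|$ grow at most polynomially in $\lambda$. Since $\theta$ is arbitrary, the $L^2$ bounds follow. The pointwise bounds follow from (B.1). ∎

## Appendix C. A lower bound for holomorphic functions

The following is a form of Cartan's classical lemma. Related logarithmic averages are used in [FSW25b].

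**Lemma C.1.** *If $f$ is holomorphic on $|\zeta|<4$, with $|f|\le1$ and $f(0)\ne0$, then*
$$\int_{-1}^1\log\frac1{|f(t)|}\,dt\le C\log\frac1{|f(0)|},$$
*where $C$ is an absolute constant.*

*Proof.* By Blaschke factorization, $-\log|f|$ is a nonnegative harmonic function plus a sum of Green functions $G(\cdot,\zeta_j)$ of the disc. Harnack's inequality gives the claim for the harmonic part, and for each term with $|\zeta_j|\ge2$. If $|\zeta_j|<2$, then $G(0,\zeta_j)\ge\log2$, while $\int_{-1}^1G(t,\zeta_j)\,dt\le C$. ∎
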